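# Public Debt without Losers

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine when fiscal policy can raise welfare in a Bewley–Huggett–Aiyagari economy without shrinking any household's budget set at any date or in any state. Known sufficient conditions require either overaccumulated capital or a high interest elasticity of saving. Once transfers may depend on asset holdings, the elasticity is irrelevant and an exact criterion emerges. With capital, such a reform exists if and only if the marginal product exceeds the interest rate at some date or Cass's series converges. Without capital, the criterion is a new series whose exponent depends on the upper tail of privately observed income. In particular, a steady state with an interest rate below the growth rate can always be improved.

**JEL Classification:** D52; D61; E62; H63.

**Keywords:** Low Interest Rates; Incomplete Markets; Wealth Effects; Fiscal Feedback Rules; Cass Criterion.

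## 1. Introduction

Long spells of safe interest rates below growth rates have revived the question of whether additional public debt can make everybody better off (Blanchard, 2019). For deterministic overlapping generations the answer can be read from interest rates alone. For economies with uninsurable income risk, in which most quantitative fiscal analysis is now conducted, only sufficient conditions are available. The obstacle is that households hold more debt only at a higher return, and a higher return must be paid on all the wealth they already own. Aguiar, Amador and Arellano (2024) show that a reform without losers survives this cost if aggregate saving is elastic enough. This leaves open whether low rates suffice when saving is inelastic, and what the necessary and sufficient condition is. The present paper answers both questions.

A related idea appears in Piergallini (2021). When horizons are finite, public liabilities are net wealth. A bond-financed transfer governed by a feedback rule can therefore do the work of an interest rate that cannot move. In that paper the rate cannot fall because of its lower bound. Here it must not rise, because the increase is too expensive. Borrowing limits make the horizons of infinitely lived households effectively finite, so outstanding debt creates excess demand at every date. I let a transfer respond to that excess demand, and hold all prices fixed.

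I first establish what no reform can do. Since households keep spending the additional debt, the government must keep finding new buyers for it. Placing a small amount $B$ costs at least a multiple of $B^2$. If part of income is private and continuously distributed, informational rents raise the cost to a multiple of $B^{(2+\alpha)/(1+\alpha)}$, where $\alpha$ measures the thinness of the upper tail of that income. These costs compound, and debt can stay bounded only if a certain series of discount factors converges.

I then construct a rule that attains the bound. Everybody receives an initial grant. Afterwards the government offers a bonus for saving slightly more than anyone with the same previous balance would otherwise save. The expected value of the offer does not depend on that balance, so nobody changes behavior in anticipation. The share of households receiving the offer is set at each date to cancel the wealth effect of the debt.

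Two policy implications follow. Inelastic saving restricts the instruments that work, but it does not prevent an improvement. Conversely, when interest rates fail the criterion, no system of subsidies within the broad class defined below can help, however elaborate it is.

Section 2 discusses earlier work. Section 3 presents the model and the theorem. Section 4 proves necessity and Section 5 sufficiency. Section 6 concludes, and three appendices supply the analytical details.

## 2. Related Literature

Samuelson (1958) and Diamond (1965) connect low interest rates with inefficiency. Cass (1972) gives the exact criterion for capital accumulation, and Balasko and Shell (1980) and Okuno and Zilcha (1980) obtain it for overlapping generations. Dognini (2026) is a recent treatment. Bloise and Reichlin (2011) develop a modified criterion for economies with contingent claims and debt constraints. I borrow from Cass the method of comparing a rolled-over transfer with its accumulated higher-order costs.

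The closest paper is Aguiar, Amador and Arellano (2024), to whom the notion of a *robust Pareto improvement* is due. Using debt, linear taxes and lump-sum transfers, they obtain such improvements when capital exceeds the golden rule, and otherwise under conditions on the elasticity of aggregate saving. My analysis differs in three respects.

- The conditions are necessary as well as sufficient, and necessity holds against history-dependent policies.
- No elasticity appears. The price of this is a nonlinear instrument, and I do not characterize what linear instruments alone can achieve.
- The initial equilibrium need not be stationary. This is what reveals that Cass's series can give the wrong answer under private information.

Woodford (1990) and Aiyagari and McGrattan (1998) study debt as a source of liquidity, and the analogy between borrowing limits and finite lives comes from that literature. Wallace (2014) and Rocheteau, Weill and Wong (2018) consider transfers that reward money holding. These are financed by inflation, which shrinks some budget sets. That incentives are cheapest at the top of a bounded distribution is the insight of Sadka (1976) and Seade (1977), and my bound on rents uses the envelope argument of Mirrlees (1971).

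## 3. The Model

Time is discrete. Quantities are divided by a trend growing at rate $g$, so the gross return between $t$ and $t+1$ is $R_t=(1+r_t)/(1+g)$. Present-value prices are

$$q_0=1,\qquad q_{t+1}=q_t/R_t .$$

There is a unit mass of households and no aggregate risk. The operator $E$ denotes both expectations and population averages.

### 3.1 Household Behavior

Households maximize $E\sum_t\beta^tu(c_t)$, where $0<\beta<1$ and $u'(c)=c^{-\gamma}$ with $\gamma>0$. Labor is supplied inelastically. After-tax income is

$$y_t=z_t(\theta_t)+\xi_t\in[\underline y,\bar y],\qquad \underline y>0 .$$

The persistent state $\theta_t$ follows a finite Markov chain, possibly with one state, whose transition probabilities are all positive. The transitory component $\xi_t$ is i.i.d. and independent of the chain and of initial wealth. I consider two cases.

- *Discrete risk:* $\xi_t\equiv0$. In this case set $\alpha=0$.
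- *Continuous risk:* $\xi_t$ has density $f(\xi)=(\bar\xi-\xi)^{\alpha-1}f_0(\xi)$ on $[0,\bar\xi]$, where $\alpha\ge1$ and $f_0$ is positive and continuously differentiable on $[0,\bar\xi]$. Uniform and truncated normal shocks have $\alpha=1$.

A household starts from a state $(a_{-1},\theta_{-1})$, and initial balances are bounded. Its constraints are

$$c_t+a_t=w_t\equiv R_{t-1}a_{t-1}+y_t,\qquad a_t\ge0 .$$

Its value function satisfies

$$V_t(w,\theta)=\max_{0\le a\le w}\{u(w-a)+W_t(a,\theta)\},\qquad W_t(a,\theta)=\beta E[V_{t+1}(R_ta+y_{t+1},\theta_{t+1})\mid\theta].$$

Let $G_t(w,\theta)$ be optimal saving and $C_t=w-G_t$ optimal consumption. The loss from saving $a$ instead is

$$L_t(w,\theta,a)=V_t(w,\theta)-u(w-a)-W_t(a,\theta).$$

I often omit $\theta$. A superscript $0$ marks the *benchmark*, the equilibrium in which households follow $G_t$ and hold the existing capital and public debt. I assume:

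**(A1)** $\inf_tR_t>0$ and $\phi\equiv\sup_t\beta R_t<1$.

**(A2)** $\underline A\equiv\inf_{t\ge 0}Ea_t^0>0$.

**(A3)** For every $M$ there is a bounded sequence $\bar a_t\ge M$, $t\ge-1$, such that $G_t(R_{t-1}\bar a_{t-1}+\bar y,\theta)\le\bar a_t-1$ for all $t\ge0$ and all $\theta$.

Assumption (A3) keeps individual wealth bounded. It follows from (A1) whenever $R_t$ converges. Appendix A verifies this and recalls the following standard properties: $C_t$ and $G_t$ are nondecreasing, $G_t$ is convex, $C_t\ge\underline y$, and $V_t'=u'(C_t)$.

### 3.2 Wealth Effects

Let $\Psi_{s,t}(a,\theta)$ be the expected date-$t$ balance of a household that ends date $s\le t$ with balance $a$ in state $\theta$ and then follows the benchmark rule. Throughout, $K$ denotes a positive constant that does not depend on dates and may change from line to line.

**Lemma 1.** *For every $M$ there are $K$ and $\sigma\in(0,1)$ such that the following hold for $w\in[\underline y,M]$.*

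*(a) The slope of $G_t$ is at most $\sigma$. Where $G_t>0$, it is at least $1/K$.*

*(b) $L_t(w,a)\ge(a-G_t(w))^2/K$ for every feasible $a$. If $G_t(w)>0$ and $|a-G_t(w)|\le\underline y/2$, then also $L_t(w,a)\le K(a-G_t(w))^2$.*

*(c) On $[0,M]$, the slope of $\Psi_{s,t}$ lies in $[0,K\lambda_{s,t}]$, where*

$$\lambda_{s,t}=\min\{1,\ \sigma^{t-s}q_s/q_t\}.$$

*Under continuous risk, $\Psi_{s,t}'$ is Lipschitz on $[0,M]$ with constant $K\lambda_{s,t}$.*

The proof is in Appendix A. Part (a) plays the role of mortality in the model of Blanchard (1985). A household spends at least a fixed fraction of additional wealth, because it may soon reach its borrowing limit.

### 3.3 Technology and the Public Sector

In an *exchange economy*, the goods available for private consumption are fixed.

In a *production economy*, capital $k$ installed at $t-1$ yields $F_t(k)$, including undepreciated capital. Each $F_t$ is concave, and $-F_t''$ is bounded above and away from zero on compact subsets of $(0,\infty)$, uniformly in $t$. Benchmark capital $k^0_t$ stays in such a subset. Its marginal return satisfies

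$$R_t^k\equiv F_{t+1}'(k_t^0)\ge R_t ,$$

where a strict inequality may reflect a markup or a tax.

A *reform* keeps government purchases fixed, changes capital by $\Delta k_t$, and adds transfers $T_t\ge0$ to household budgets:

$$c_t+a_t=w_t+T_t .$$

The transfer may be any measurable function of the household's history of shocks, its balances up to and including $a_t$, and lottery numbers drawn at the start of each date. Households can conceal transitory income, so $T_t$ is required to be nondecreasing in each $\xi_s$, with its other arguments held fixed. Under discrete risk this is no restriction. Higher after-tax wages, higher interest rates and lump-sum grants are all special cases.

A reform is *feasible* if households have optimal plans along which $T_t$, $a_t$ and $\Delta k_t$ are uniformly bounded and

$$Ec_t-Ec_t^0+\Delta k_t\le F_t(k^0_{t-1}+\Delta k_{t-1})-F_t(k^0_{t-1}). \tag{1}$$

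Here $\Delta k_{-1}=0$. In an exchange economy $\Delta k\equiv0$ and the right side is zero. As in Aguiar, Amador and Arellano (2024), taxes and subsidies on firms can support the chosen capital stock at unchanged household prices.

A feasible reform shrinks no budget set. It is a *robust Pareto improvement* if it strictly raises the expected utility of a positive mass of households.

### 3.4 Debt Dynamics and the Criterion

Let $D_t=Ea_t-Ea_t^0$ be additional private wealth, so that $B_t=D_t-\Delta k_t$ is additional public debt. By the household budgets, (1) is equivalent to

$$B_t\ge R_{t-1}B_{t-1}+\tau_t,\qquad B_{-1}=0, \tag{2}$$

where the fiscal cost of the reform is

$$\tau_t=ET_t+R_{t-1}\Delta k_{t-1}-\big[F_t(k^0_{t-1}+\Delta k_{t-1})-F_t(k^0_{t-1})\big].$$

**Theorem.** *Assume (A1)–(A3).*

*(i) An exchange economy admits a robust Pareto improvement if and only if*

$$\sum_{t=0}^\infty q_t^{-1/(1+\alpha)}<\infty . \tag{3}$$

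*(ii) A production economy admits one if and only if $R^k_t>R_t$ for some $t\ge0$, or $\sum_t1/q_t<\infty$.*

*When an improvement exists, there is one that strictly raises every household's expected utility. Its transfers depend only on the date, a lottery, the two latest balances and, under continuous risk, the current state $\theta_t$.*

In a steady state, an exchange economy can thus be improved exactly when $r<g$. A production economy can be improved exactly when $r$ is below either $g$ or the net marginal product of capital.

## 4. Informational Rents and the Limits to Debt Rollover

This section proves necessity. Consider either an exchange economy, and set $p=(2+\alpha)/(1+\alpha)$, or a production economy with $R^k_t=R_t$ at all dates, and set $p=2$. Given a robust Pareto improvement, I must show that $\sum_tq_t^{1-p}<\infty$. Constants may depend on the bounds of the reform.

The curvature of $F_t$ gives

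$$\tau_t\ge ET_t+(\Delta k_{t-1})^2/K .$$

By (2), $0\le\tau_t\le B_t\le K$. Hence the discounted cost

$$S_t=\sum_{j\ge0}\beta^j\tau_{t+j}$$

is bounded.

**The cost of changing behavior.** Let $U_t$ be a household's continuation utility under the reform, after the date-$t$ shocks and lottery. Define its rent and its induced saving by

$$\rho_t=U_t-V_t(w_t),\qquad i_t=a_t-G_t(w_t).$$

The household can always revert to the benchmark rule and consume any transfers, so $\rho_t\ge0$ almost surely. The rent is bounded because consumption is. By the definition of $L_t$,

$$\rho_t+L_t(w_t+T_t,a_t)=V_t(w_t+T_t)-V_t(w_t)+\beta E_t\rho_{t+1}.$$

Since $V_t'\le u'(\underline y)$, forward iteration bounds the expectation of the left side by $KS_t$. Moreover, $|i_t|\le|a_t-G_t(w_t+T_t)|+T_t$, and $T_t$ is bounded. Lemma 1(b) therefore yields

$$E\rho_t+Ei_t^2\le KS_t . \tag{4}$$

Private information gives a sharper bound on smoothly weighted averages of $i_t$. It is proved in Appendix B.

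**Lemma 2.** *Under continuous risk, if $\psi(a,\theta)\in[0,1]$ is $1$-Lipschitz in $a$, then*

$$E[\psi(G_t(w_t),\theta_t)\,i_t]\le KS_t^{(1+\alpha)/(2+\alpha)},$$

*with $K$ independent of $\psi$.*

**The demand for additional debt.** For $s\ge1$, the definition of $\Psi$ gives $E\Psi_{s,t}(G_s(w_s))=E\Psi_{s-1,t}(a_{s-1})$. Also $E\Psi_{0,t}(G_0(w_0))=Ea_t^0$. Thus

$$D_t=\sum_{s=0}^tE\big[\Psi_{s,t}(a_s)-\Psi_{s,t}(G_s(w_s))\big].$$

The term with index $s$ is at most $K\lambda_{s,t}S_s^{1/p}$. When $p=2$, this follows from Lemma 1(c), (4) and the Cauchy–Schwarz inequality. When $p<2$, risk is continuous and Lemma 1(c) bounds the term by

$$E[\Psi_{s,t}'(G_s(w_s))\,i_s]+K\lambda_{s,t}Ei_s^2 .$$

Apply Lemma 2 to $\psi=\Psi'_{s,t}/(K\lambda_{s,t})$, and use (4) and the boundedness of $S_s$.

With production, one also has $|\Delta k_t|\le K\tau_{t+1}^{1/2}\le KS_t^{1/2}$. In all cases,

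$$B_t\le K\sum_{s=0}^t\lambda_{s,t}S_s^{1/p}. \tag{5}$$

**Compounding.** Define

$$e_t=\sum_{s\le t}q_s\tau_s,\qquad x_t=e_t/q_t .$$

By (2), $x_t\le B_t$. The reform raises utility, so $E\rho_0>0$. By (4), some $\tau_s$ is positive. The nondecreasing sequence $e_t$ is therefore positive from some date $t_0$ on.

Fix an integer $m$ and let $\mathcal J_m=\{t:2^m\le e_t<2^{m+1}\}$. Let $n$ be the first date with $e_n\ge2^{m+1}$, with $n=\infty$ if there is none. For $s<n$,

$$S_s\le S_s'+K\beta^{n-s},\qquad S_s'\equiv\sum_{s\le j<n}\beta^{j-s}\tau_j .$$

Assumption (A1) gives $\beta^{j-s}q_s\le\phi^{j-s}q_j$, so

$$\sum_{s<n}q_sS_s'\le\frac{2^{m+1}}{1-\phi}. \tag{6}$$

Use both $\lambda_{s,t}\le(\sigma^{t-s}q_s/q_t)^{1/p}$ and $\lambda_{s,t}\le1$ in (5). For $t\in\mathcal J_m$ this gives

$$x_t\le K\sum_{s\le t}\sigma^{(t-s)/p}\Big(\frac{q_sS_s'}{q_t}\Big)^{1/p}+K\beta^{(n-t)/p}.$$

Over the dates at which the second term is the larger, the sum of $x_t^{p-1}$ is bounded by a fixed geometric series. At every other date, Jensen's inequality gives

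$$2^mx_t^{p-1}\le e_tx_t^{p-1}=q_tx_t^p\le K\sum_{s\le t}\sigma^{(t-s)/p}q_sS_s' .$$

Summing over these dates and using (6) bounds their contribution as well. Hence $\sum_{t\in\mathcal J_m}x_t^{p-1}\le K$, with $K$ independent of $m$. It follows that

$$\sum_{t\in\mathcal J_m}q_t^{1-p}=\sum_{t\in\mathcal J_m}x_t^{p-1}e_t^{1-p}\le K2^{-m(p-1)} .$$

The dates $t\ge t_0$ are covered by the sets $\mathcal J_m$ with $2^{m+1}>e_{t_0}$. Summing over these $m$ proves necessity. ∎

To see what private information changes, take an exchange economy with $R_t=1-\kappa/t$ for large $t$. Then $q_t$ is of order $t^\kappa$. Cass's series converges when $\kappa>1$, whereas (3) requires $\kappa>1+\alpha$. With uniformly distributed transitory income and $1<\kappa\le2$, interest rates signal inefficiency by the classical test, yet no robust improvement exists.

## 5. Improving Welfare through a Fiscal Feedback Rule

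I now prove sufficiency. Fix a sequence $\bar a_t$ from (A3), with $M$ exceeding all initial balances by at least one. A small grant $\varepsilon$ at date zero is treated as an increase of $\varepsilon/R_{-1}$ in $a_{-1}$.

An *offer* at date $t$ is a nonnegative transfer that depends on $a_{t-1}$, $a_t$ and, under continuous risk, $\theta_t$. It is zero if $a_{t-1}>\bar a_{t-1}$. Appendix C proves the following.

**Lemma 3.** *There are $K_1$ and $\eta_0>0$ with the following property. For every $t$ and $\eta\in(0,\eta_0]$, there are an offer with payments at most one, a number $\bar\rho(\eta)\in[0,1]$, and a response that maximizes $u(c_t)+W_t(a_t,\theta_t)$ under the offer, such that:*

*(a) conditional on any $\theta_{t-1}$ and any $a_{t-1}\le\bar a_{t-1}$, the expected gain over $V_t(w_t)$ equals $\bar\rho(\eta)$;*

*(b) $G_t(w_t)\le a_t\le\bar a_t$ whenever $a_{t-1}\le\bar a_{t-1}$;*

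*(c) if all households satisfy $a^0_{t-1}\le a_{t-1}\le\bar a_{t-1}$ and receive the offer, their mean induced saving $I$ and the mean payment $H$ satisfy*

$$I\ge\eta^{1+\alpha}/K_1,\qquad H\le K_1\eta^{2+\alpha}.$$

Property (a) removes anticipation effects. Suppose that at each date $t$ the offer with step $\eta_t$ is made with probability $\chi_t$, independently of the household's shocks and past choices. Every plan then satisfies

$$E[u(c_t)+W_t(a_t,\theta_t)]\le EV_t(w_t,\theta_t)+\chi_t\bar\rho(\eta_t).$$

Equality holds for the plan that responds as in Lemma 3 when it receives an offer and follows $G_t$ otherwise. Multiply by $\beta^t$ and sum. The value functions are bounded below, and they are bounded along the proposed plan. That plan is therefore optimal.

By (b) and the monotonicity of $G_t$, the plan keeps $a_t^0\le a_t\le\bar a_t$. A positive initial grant makes the household strictly better off. Only feasibility remains to be checked.

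### 5.1 Exchange Economies

Assume (3) and put $p=(2+\alpha)/(1+\alpha)$. Give everybody the grant $\varepsilon$, and choose $\eta_t$ by

$$\eta_t^{1+\alpha}=4K_1\varepsilon/q_t .$$

Since $\inf_tq_t>0$, a small $\varepsilon$ ensures $\eta_t\le\eta_0$ and $H_t\le I_t/2$ at all dates. Here $I_t$ and $H_t$ are the quantities of Lemma 3(c) for the current population. Consequently,

$$I_t-H_t\ge2\varepsilon/q_t . \tag{7}$$

Absent a current offer, the wealth effect of the debt would create the excess demand

$$X_t=E[C_t(w_t)-C_t(w_t^0)] .$$

It satisfies $0\le X_t\le R_{t-1}B_{t-1}$, where at date zero this bound is read as $\varepsilon$. The feedback rule makes the offer to a randomly drawn share

$$\chi_t=\frac{X_t}{I_t-H_t} \tag{8}$$

of the population. Provided that $\chi_t\le1$,

$$Ec_t-Ec_t^0=X_t+\chi_t(H_t-I_t)=0 .$$

The goods market thus clears exactly at benchmark prices, and debt evolves as $B_t=R_{t-1}B_{t-1}+\chi_tH_t$.

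At date zero, (7) gives $\chi_0\le1$. Suppose the rule is well defined through date $t$. Then

$$q_tB_t\le\varepsilon+\sum_{s\le t}q_sH_s\le\varepsilon+K\varepsilon^p\sum_{s=0}^\infty q_s^{1-p}\le2\varepsilon$$

for $\varepsilon$ small, independently of $t$, because $p>1$. Hence $X_{t+1}\le2\varepsilon/q_{t+1}$, and (7) gives $\chi_{t+1}\le1$. By induction the reform is feasible. This proves part (i).

### 5.2 Production Economies

Suppose first that $R_t^k=R_t$ at all dates and $\sum_t1/q_t<\infty$. Here Cass's construction suffices. Pay the grant $\varepsilon$ and make no offers, so that $0\le D_t\le\varepsilon/q_t$. Define $B_t$ by equality in (2), and set $\Delta k_t=D_t-B_t$.

Then $B_t\ge\varepsilon/q_t$, and so $|\Delta k_t|\le B_t$. While these changes are small, $0\le\tau_{t+1}\le KB_t^2$. Induction gives

$$q_tB_t\le\varepsilon+K\varepsilon^2\sum_s1/q_s\le2\varepsilon$$

for small $\varepsilon$. Capital stays positive and bounded, and the reform is feasible.

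Suppose next that $\mu\equiv R_n^k-R_n>0$ at some date $n$. Constants may now depend on $n$. A lottery at date zero selects a share $\chi>0$ of households. They receive the grant $\varepsilon$ at date zero and the offer with step $\eta$ at date $n$. Every household gains in expectation.

Let $d_t\ge0$ be the mean additional balance of selected households, and $h_t$ their mean transfer. Neither depends on $\chi$, and $d_t$ is bounded. Lemmas 1(a) and 3 give

$$d_t\le K\varepsilon\ \ (t<n),\qquad d_n\ge I,\qquad d_t\le\sigma R_{t-1}d_{t-1}\ \ (t>n).$$

Set $\Delta k_t=\chi(d_t+v_t)$ for a bounded sequence $v_t$ to be chosen, with $d_{-1}=v_{-1}=0$. For small $\chi$, a second-order bound on $F_t$ shows that (2) holds if

$$v_t+h_t\le R^k_{t-1}v_{t-1}+(R^k_{t-1}-R_{t-1})d_{t-1}-K\chi(d_{t-1}+v_{t-1})^2 . \tag{9}$$

Define $v_t$ by equality in (9) for $t\le n$. Then $|v_n|\le H+K\varepsilon$, uniformly in $\chi\le1$. Since $H\le K_1^2\eta I$, choosing first $\eta$ and then $\varepsilon$ small ensures $R^k_n|v_n|\le\mu d_n/4$.

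For $t>n$, set $v_t=\nu d_t$, where $\nu=\mu/(2R_n)$. It remains to verify (9) at these dates.

- At $t=n+1$, its left side is at most $\mu d_n/2$. Its right side is at least $3\mu d_n/4-K\chi d_n^2$.
- At $t>n+1$, its left side is at most $\nu\sigma R_{t-1}d_{t-1}$. Its right side is at least $\nu R_{t-1}d_{t-1}-K\chi d_{t-1}^2$.

Because $d_t$ is bounded, $\sigma<1$ and $\inf_tR_t>0$, a single small $\chi$ works for all dates. This proves part (ii) and completes the theorem. ∎

The last reform needs no perpetual rollover. It is self-liquidating, since $B_t\le0$ after date $n$ and $q_tB_t\to0$. It is also the only one of the three that uses free disposal.

## 6. Conclusions

Whether an economy with uninsurable income risk admits a reform without losers can be decided from interest rates, the marginal product of capital and the upper tail of private income. The analysis yields three findings.

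First, an interest rate below the growth rate in a steady state is always enough. So is a gap between the marginal product of capital and the interest rate, even at a single date. A transfer that responds to the wealth effect of debt replaces the rise in interest rates that makes the elasticity of saving matter.

Second, the criterion cannot be relaxed by more elaborate transfers. The simple offers constructed here succeed whenever any bounded history-dependent reform does.

Third, private information moves the classical boundary in exchange economies. Discrete risk gives Cass's series, while continuous private risk gives a strictly more demanding one.

The theorem concerns existence, and the gains it guarantees may be small. Its constructions require the government to know the benchmark saving rule and to observe balances. Aggregate risk, elastic labor supply and hidden borrowing lie outside its scope.

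## Appendix A

**Standard properties.** Under (A1) the value functions are finite, and the optimal policies are limits of finite-horizon policies. The Euler condition is

$$u'(c_t)\ge\beta R_tE_tu'(c_{t+1}),$$

with equality when $a_t>0$. Consumption at an interior choice $a$ is therefore

$$\hat c(a)=(\beta R_t)^{-1/\gamma}\big(E[C_{t+1}(R_ta+y_{t+1},\theta_{t+1})^{-\gamma}\mid\theta]\big)^{-1/\gamma}.$$

The power mean with exponent $-\gamma$ is increasing and concave. Hence, if $C_{t+1}$ is concave, nondecreasing and at least $\underline y$, so is $\hat c$. The function $G_t$ is the inverse of $a\mapsto a+\hat c(a)$, extended by zero for $w\le\hat c(0)$. Backward induction and passage to the limit give the properties listed in Section 3.1. This is the argument of Carroll and Kimball (1996).

In particular, $C_t$ and $G_t$ are $1$-Lipschitz. Also, $W_t'=\beta R_tE[u'(C_{t+1})\mid\theta]$ is Lipschitz, uniformly in $t$.

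**Assumption (A3).** If $\limsup_tR_t<1$, take $\bar a_{-1}=M$ and $\bar a_t=R_{t-1}\bar a_{t-1}+\bar y+M+1$.

If $R_t$ converges to a limit of at least one, then $\limsup_t\beta R_t^{1-\gamma}<1$. The recursion

$$\frac1{m_t}=1+\frac{(\beta R_t)^{1/\gamma}}{R_tm_{t+1}}$$

then has a solution in $(0,1)$ that is bounded away from zero. The same backward induction gives $C_t(w)\ge m_tw$. Put

$$\bar a_{-1}=M,\qquad \bar w_t=R_{t-1}\bar a_{t-1}+\bar y,\qquad \bar a_t=(1-m_t)\bar w_t+M+1 .$$

Then $m_{t+1}\bar w_{t+1}\le\phi^{1/\gamma}m_t\bar w_t+K$, so $\bar a_t$ is bounded.

**Proof of Lemma 1(a).** Compare two households with wealth $w<w'\le M$ at date $t$, the same current state and the same future shocks. Let $N\ge0$ be the number of periods until the richer one first saves nothing.

Whenever the richer household saves, its Euler equation implies that, in some next state $\theta'$ with $\xi=0$, its marginal utility rises by a factor of at least $1/\phi$. Choose $\xi_0>0$ with $(1+\xi_0/\underline y)^{-\gamma}=\sqrt\phi$. In state $\theta'$ with any $\xi\le\xi_0$, the factor is at least $1/\sqrt\phi$. This event has probability bounded away from zero.

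Marginal utility starts at no less than $u'(M)$ and never exceeds $u'(\underline y)$. There is therefore an integer $J$, depending only on $M$ and the primitives, such that $\Pr(N\le J)\ge1/K$.

Let $\delta_j\ge0$ be the difference between the two marginal utilities after $j$ periods. For $j<N$, the Euler conditions give $\delta_j\ge\beta R_{t+j}E_{t+j}\delta_{j+1}$. Hence

$$E[\delta_j\mathbf 1\{N\ge j\}]\le K\delta_0\qquad(j\le J).$$

On $\{N\le J\}$, both households hold nothing after $N$ periods. The present value of their consumption differences through that date thus equals $w'-w$. Consumption is bounded over this horizon, so $\sum_{j\le N}\delta_j\ge(w'-w)/K$ on that event. Taking expectations yields

$$\frac{w'-w}{K}\le\delta_0\le|u''(\underline y)|\,\big(C_t(w')-C_t(w)\big),$$

which gives the upper bound on the slope of $G_t$.

Where $G_t>0$, one has $u'(C_t)=W_t'(G_t)$. The function $W_t'$ is Lipschitz and $|u''(C_t)|\ge|u''(M)|$. Increments of $C_t$ are therefore at most $K$ times those of $G_t$, which gives the lower bound.

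**Proof of Lemma 1(b).** The objective $u(w-a)+W_t(a)$ is strongly concave, with modulus at least $|u''(M)|$. This proves the first inequality. If $G_t(w)>0$, the derivative of the objective vanishes at $G_t(w)$, and it is uniformly Lipschitz while consumption is at least $\underline y/2$. This proves the second.

**Proof of Lemma 1(c).** By (A3), benchmark paths starting in $[0,M+1]$ at any date stay in a fixed bounded set. Apply part (a) on that set, enlarging $\sigma$ if necessary. Each period multiplies a difference in balances by at most $\sigma R_j$. The slope of $\Psi_{s,t}$ is therefore at most $\sigma^{t-s}q_s/q_t$.

In addition, $\Psi_{s,t}$ is nonnegative, nondecreasing and convex, because the functions $G_j$ are. It is uniformly bounded on $[0,M+1]$, so its slope on $[0,M]$ is at most $K$.

For the last claim, note that $\Psi_{t,t}(a)=a$. If $s<t$, put $\Lambda(w,\theta')=\Psi_{s+1,t}(G_{s+1}(w,\theta'),\theta')$. Then

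$$\Psi_{s,t}'(a,\theta)=R_s\sum_{\theta'}\Pr(\theta'\mid\theta)\int\Lambda'(w,\theta')\,f\big(w-R_sa-z_{s+1}(\theta')\big)\,dw .$$

The slope bound, applied with a larger $M$, gives $0\le\Lambda'\le K\lambda_{s,t}$ on the relevant range. Since $\alpha\ge1$, the density $f$, extended by zero, has bounded variation. Translating it by $h$ thus changes it by at most $K|h|$ in $L^1$. This proves the Lipschitz bound. ∎

## Appendix B

**Proof of Lemma 2.** Condition on the past, on $\theta_t$ and on the current lottery. Regard $w,c,T,i,U$ and $\rho$ as functions of the current shock $\xi$.

A household that draws $\xi+h$, with $h>0$, can choose the same current and future balances as one that draws $\xi$. Its transfers are then no smaller, and the two face the same distribution of future shocks. For each rational $h>0$, optimality therefore gives, almost everywhere,

$$\rho(\xi+h)-\rho(\xi)\ge\big[u(c(\xi)+h)-u(c(\xi))\big]-\big[V_t(w(\xi)+h)-V_t(w(\xi))\big]. \tag{10}$$

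For $0<\eta\le\bar\xi/2$, define a cutoff and a weight by

$$\zeta(\xi)=\min\Big\{1,\frac{(\bar\xi-\xi-\eta)^+}{\eta}\Big\},\qquad \omega(\xi)=\frac{\zeta(\xi)f(\xi)\,\psi(G_t(w(\xi)),\theta_t)}{|u''(C_t(w(\xi)))|}.$$

The weight is nonnegative and Lipschitz on $[0,\bar\xi]$, and it vanishes on $[\bar\xi-\eta,\bar\xi]$. Since $|f'|\le Kf/\eta$ wherever $\zeta>0$, one has $|\omega'|\le Kf/\eta$ almost everywhere.

Multiply (10) by $\omega/h$, with $h<\eta$, and integrate. After a change of variable, the left side is

$$\int_h^{\bar\xi}\rho(\xi)\frac{\omega(\xi-h)-\omega(\xi)}h\,d\xi-\frac1h\int_0^h\rho\,\omega\,d\xi .$$

The subtracted term is nonnegative. Letting $h\downarrow0$, with Fatou's lemma on the right side of (10), gives

$$\int\omega\,[u'(c)-u'(C_t(w))]\,d\xi\le\frac K\eta\int\rho f\,d\xi .$$

Now $c=C_t(w)-i+T$ and $u'$ is convex, so

$$u'(c)-u'(C_t(w))\ge|u''(C_t(w))|\,(i-T).$$

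Averaging over the conditioning variables yields $E[\zeta\psi i_t]\le ET_t+KE\rho_t/\eta$.

The set on which $\zeta<1$ has probability at most $K\eta^\alpha$. By the Cauchy–Schwarz inequality and (4),

$$E[\psi i_t]\le K\big(S_t/\eta+S_t^{1/2}\eta^{\alpha/2}\big).$$

If $S_t=0$, the claim follows at once. Otherwise take $\eta$ to be a fixed small multiple of $S_t^{1/(2+\alpha)}$, which is admissible because $S_t$ is bounded. ∎

## Appendix C

**Proof of Lemma 3.** Fix $a_{t-1}\le\bar a_{t-1}$, and take $\eta_0$ small. Let $\hat a$ be the largest amount that such a household might save without an offer. Under discrete risk, maximize $G_t$ over $\theta_t$. Under continuous risk, hold the observed $\theta_t$ fixed and set $\xi_t=\bar\xi$. By (A3), $\hat a\le\bar a_t-1$.

Consider a bonus $b\le 1$, paid if the household saves exactly $\hat a+\eta$. The gain from accepting is

$$\Gamma(w,\theta,b)=V_t(w+b,\theta)-V_t(w,\theta)-L_t(w+b,\theta,\hat a+\eta),$$

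or $-\infty$ if that balance is unaffordable. The gain is negative at $b=0$. Accepting raises saving by at least $\eta$.

The difference $V_t(w+b)-V_t(w)$ lies between $b/K$ and $Kb$. Lemma 1(b) therefore gives a constant $b_1$ with two properties, for all small $\eta$:

1. If $G_t(w,\theta)>0$ and $\hat a-G_t(w,\theta)\le\eta$, then $\Gamma(w,\theta,b_1\eta^2)\ge\eta^2$.
2. If $b\le b_1\eta^2$ and $\Gamma(w,\theta,b)\ge0$, then $\hat a-G_t(w,\theta)\le K\eta$ and $\Gamma\le K\eta^2$.

By the second property, households willing to accept have consumption bounded away from zero. Thus $\max\{\Gamma,0\}$ is continuous in $b$ on $[0,b_1\eta^2]$.

*Discrete risk.* If $\hat a=0$, offer nothing. Otherwise choose the smallest $b$ at which $\max_\theta\Gamma=0$. Property 1 gives $b\le b_1\eta^2$. Let indifferent households accept.

No type gains, so (a) holds with $\bar\rho=0$, and (b) is immediate. At least one type accepts, and its conditional probability is at least the smallest transition probability. In the population of part (c), $\hat a\ge a_t^0$, so

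$$\Pr(\hat a>0)\ge\underline A\big/\sup_t\bar a_t .$$

Hence $I\ge\eta/K$ and $H\le b_1\eta^2$.

*Continuous risk.* Suppose first that $\hat a\ge\underline A/2$. Property 1 applies to all draws $\xi\ge\bar\xi-\eta$, which have probability at least $\eta^\alpha/K$. At $b=b_1\eta^2$, the expected gain is therefore at least

$$\bar\rho(\eta)\equiv\eta^{2+\alpha}/K_2,$$

for a fixed large $K_2$. Choose the smallest $b$ at which the expected gain equals $\bar\rho(\eta)$.

By property 2 and the lower slope bound in Lemma 1(a), only draws with $\bar\xi-\xi\le K\eta$ accept. The expected payment is thus at most $K\eta^{2+\alpha}$. Each acceptor gains at most $K\eta^2$, so the probability of acceptance is at least $\eta^\alpha/K$. Expected induced saving is consequently at least $\eta^{1+\alpha}/K$.

If instead $\hat a<\underline A/2$, pay the unconditional amount whose expected utility gain is $\bar\rho(\eta)$. This amount is at most $K\eta^{2+\alpha}$. It raises saving by a nonnegative quantity no larger than itself.

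Both cases give the same expected gain for every $\theta_t$, which proves (a). Both satisfy (b). Finally, in the population of part (c),

$$\Pr(\hat a\ge\underline A/2)\ge\Pr(a_t^0\ge\underline A/2)\ge\frac{\underline A}{2\sup_t\bar a_t}.$$

This proves (c). ∎
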